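\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ha}{h_{\mathrm{aff}}}
\newcommand{\hp}{h_{\mathrm{proj}}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Heights of partial quotients of hyperelliptic continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
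\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a squarefree polynomial of degree $2g+2\ge 4$ over a number field $K$. Its square root has a continued fraction expansion $\sqrt{D}=[a_0,a_1,\dots]$, whose \textit{partial quotients} $a_n$ are polynomials. By a theorem of Abel and Chebyshev, the expansion is eventually periodic exactly when $D$ is \textit{Pellian}, that is, when $p^2-Dq^2=1$ has a solution in nonzero polynomials. In the non-Pellian case the coefficients of $a_n$ grow quickly. Their size is measured by the \textit{affine height} $\ha(a_n)$.

For non-Pellian $D$, Bombieri and Cohen \cite{BC97} proved that the projective height of the convergents grows quadratically. Zannier \cite[Thm.~1.5]{Zan19} proved that the projective height of $a_n$ is $O(n^2)$, and that
$$\max_{0\le i\le i_0}\ha(a_{n-i})\gg n^2$$
for some $i_0$ and all large $n$. For $D=t^4+t^2+t$ he found that $\ha(a_n)/n^2$ is unbounded. He then raised the question whether $\ha(a_n)\gg n^3$, at least along a subsequence.

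We answer this question for his example, and for every squarefree non-Pellian quartic, by the formula
$$\ha(a_n)=\frac47\,\hat h(\delta)\,n^3+O(n^2).$$
Here $\hat h(\delta)$ is the N\'eron-Tate height of the difference of the two points at infinity of $y^2=D(t)$. In higher genus cubic growth can fail, and we prove a gap theorem: the growth is either quadratic, or faster than quadratic by a power of $n$.

\subsection{Continued fractions and the Jacobian}

We enlarge $K$ so that the leading coefficient of $D$ is a square $c^2$, and fix
$$\sqrt D=ct^{g+1}+\cdots\in K((t^{-1})).$$
Put $\alpha_0=\sqrt D$. Then $a_n$ is the polynomial part of $\alpha_n$, and $\alpha_{n+1}=1/(\alpha_n-a_n)$. The \textit{convergents} are given by $(p_{-1},q_{-1})=(1,0)$, $(p_0,q_0)=(a_0,1)$ and
$$(p_n,q_n)=a_n(p_{n-1},q_{n-1})+(p_{n-2},q_{n-2}).$$
We write $e_n$ for the degree of $a_n$ and $\ell_n$ for its leading coefficient.

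Let $C$ be the smooth projective curve $y^2=D(t)$, of genus $g$, and let $J$ be its Jacobian. Label the poles $\infty_\pm$ of $t$ so that $y$ expands as $\pm\sqrt D$ at $\infty_\pm$, and set
$$\delta=[\infty_--\infty_+]\in J(K).$$
The polynomial $D$ is Pellian if and only if $\delta$ is torsion; see \cite{Zan19}. \textit{We assume throughout that $D$ is not Pellian.}

\subsection{Affine and projective heights}

For a nonzero polynomial $a$ with coefficients $c_0,\dots,c_k$, its \textit{projective height} $\hp(a)$ is the absolute logarithmic Weil height of $(c_0:\cdots:c_k)$. Its affine height $\ha(a)$ is that of $(1:c_0:\cdots:c_k)$. If $\ell$ is the leading coefficient and $h(\ell)$ is its Weil height, then
\begin{equation}\label{eq:aff-proj}
h(\ell)\le\ha(a)\le h(\ell)+\hp(a).
\end{equation}
Any growth of $\ha(a_n)$ beyond $n^2$ must therefore come from $\ell_n$.

\subsection{The case of genus one}

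For $g=1$, normalize the N\'eron-Tate height on $J$ by $\hat h(x)=\frac12\lim_k4^{-k}h(\mathbf{x}(2^kx))$, where $\mathbf{x}$ is the first coordinate of a Weierstrass equation.

\begin{theorem}[Proposition~\ref{prop:quartic} and Corollary~\ref{cor:convergents}]\label{thm:quartic}
If $\deg D=4$, then
$$\ha(a_n)=\frac47\,\hat h(\delta)\,n^3+O(n^2).$$
Each of $\ha(p_n)$ and $\ha(q_n)$ equals $\frac27\hat h(\delta)n^3+O(n^2)$.
\end{theorem}

The link between the quartic case and the multiples of $\delta$ is due to Adams and Razar \cite{AR80}; see also van der Poorten \cite{vdP05}. We use it in \S\ref{sec:quartic} to write $\log|\ell_n|_v$ as an alternating sum of local heights. The sign of this sum is decided by the parity of the order of $\delta$ modulo $v$. The role of this parity was noticed by Merkert \cite{Mer17}, whose result is discussed in Appendix~\ref{app}.

\subsection{The case of higher genus}

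Let $r$ be the dimension of the Zariski closure of $\ZZ\delta$ in $J$, so that $1\le r\le g$.

\begin{theorem}[proved in \S\ref{sec:higher}]\label{thm:general}
We have $\ha(a_n)\ll n^3$, and exactly one of the following holds:
\begin{enumerate}
\item $\ha(a_n)\ll n^2$;
\item $\displaystyle\max_{X\le n\le2X}\ha(a_n)\gg X^{2+1/r}$ for all large $X$.
\end{enumerate}
The second case holds if $r=g$, and in particular if $J$ is geometrically simple. The first case holds if $g$ is even and $D(-t)=D(t)$, for example if $D=t^6+t^2+1$.
\end{theorem}

For $r=1$ this determines the order of growth in every genus. For $r\ge2$ we expect the true exponent in the second case to be $3$, but we do not prove this.

In \S\ref{sec:reduction} we express $\ell_n$ as a product of values of one rational function along a cyclic subgroup of an abelian variety. The two cases are distinguished by an explicit condition on the divisor of this function. In \S\ref{sec:products} we prove the gap for all such products, using Yuan's bigness theorem and a zero estimate.

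\subsection{Notations and terminology}

We replace $K$ by a finite extension whenever convenient. For a place $v\in M_K$, the absolute value $|\cdot|_v$ extends a standard one on $\QQ$, and $\CC_v$ is the completion of an algebraic closure of $K_v$. \textit{In every sum $\sum_v$ over places, the term at $v$ carries the weight $[K_v:\QQ_v]/[K:\QQ]$.} Thus $h(\ell)=\sum_v\log^+|\ell|_v$. An \textit{$M_K$-constant} is a family $(\gamma_v)$ of real numbers, almost all zero.

For a nonzero Laurent series in $t^{-1}$, $\deg$ and $\lc$ denote the exponent and the coefficient of its leading term. On an abelian variety, $\tau_y$ is translation by $y$. Line bundles are written additively. Implied constants depend on the fixed data, and never on the indices $j,n,N$ or the parameters $W,X,\eps$.

Adelic line bundles are taken in the sense of \cite{Zha95,YZ26}, and arithmetic intersection numbers are divided by $[K:\QQ]$. For an $M_K$-constant $\gamma$, we denote by $\overline{\shO}(\gamma)$ the trivial bundle with $\|1\|_v=e^{-\gamma_v}$.

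\section{Bounds on local heights}\label{sec:bounds}

This section collects the estimates on abelian varieties that we need. Let $A$ be an abelian variety of dimension $r\ge1$ over $K$, and let $P\in A(K)$ generate a Zariski dense subgroup. Then no nonzero multiple of $P$ lies in a proper abelian subvariety.

Every divisor $Y$ on $A$ has a \textit{N\'eron function} $\lambda_Y=(\lambda_{Y,v})_v$ \cite[Ch.~11]{Lan83}. It is a Weil function for $Y$, unique up to an $M_K$-constant. Up to $M_K$-constants, it is additive in $Y$, it is compatible with pullback by homomorphisms and translations, and $\lambda_{\dv f,v}=-\log|f|_v$. If $Y$ is effective, it can be chosen non-negative. Since $\sum_v\lambda_{Y,v}$ is a Weil height, we have for any $Y$
\begin{equation}\label{eq:quadratic}
\sum_v|\lambda_{Y,v}(jP)|\ll j^2\qquad(j\ge1,\ jP\notin\supp Y).
\end{equation}

\begin{lemma}\label{lem:finite}
Let $Y\subsetneq A$ be closed. There is an integer $R$ such that for every $x\in A(\overline K)$, at most $R$ integers $j$ satisfy $x+jP\in Y$.
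\end{lemma}

\begin{proof}
By R\'emond's theorem \cite[Thm.~1.2]{Rem00}, the set $(Y-x)\cap\ZZ P$ is covered by translates of abelian subvarieties contained in $Y-x$, and their number is bounded in terms of $A$ and the degree of $Y$. Each such translate contains at most one multiple of $P$.
\end{proof}

Let $L$ be a symmetric very ample line bundle giving a projectively normal embedding of $A$, with coordinates $\xi_0,\dots,\xi_\nu$. Let $\overline L$ be its canonical adelic extension and $\hat h_L$ the associated height.

\begin{lemma}\label{lem:zero}
There is a constant $c_0$ with the following property. Let $G$ be an effective divisor algebraically equivalent to $eL$, and let $0<\mu\le e$. If $G$ has multiplicity greater than $\mu$ at $N$ consecutive multiples of $P$, then $N\le c_0(e/\mu)^r$.
\end{lemma}

\begin{proof}
After a translation, the points are $0,P,\dots,(N-1)P$. The bundle $(e+1)L-G$ is ample, so it has a nonzero section. Hence $G$ is contained in the divisor of a form of degree $e+1$. Put $T=\lfloor\mu/r\rfloor$ and $\Sigma=\{jP:0\le j\le(N-1)/r\}$. The form vanishes to order at least $rT+1$ at every sum of $r$ elements of $\Sigma$. Philippon's zero estimate \cite[Thm.~2.1]{Phi86} then gives an abelian subvariety $H$, of codimension $i\ge1$, such that
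$$\binom{T+i}{i}\cdot\#\big((\Sigma+H)/H\big)\ll(e+1)^i,$$
with a constant depending only on $A$ and $L$. The set $\Sigma$ injects into $A/H$ and has at least $N/r$ elements, and $T+1\ge\mu/r$. So $N\ll(e/\mu)^i\le(e/\mu)^r$.
\end{proof}

Next we give discs on which local heights vary little. Fix a system of parameters $z=(z_1,\dots,z_r)$ at the origin of $A$, and put $|z|_v=\max_i|z_i|_v$.

\begin{lemma}\label{lem:disc}
Let $Y$ be an effective divisor, with $\lambda_Y\ge0$. There is an $M_K$-constant $\gamma\ge0$ such that $z$ has an analytic inverse $\iota_v$ on the polydisc $|z|_v<e^{-\gamma_v}$ of $\CC_v^r$, with $\iota_v(0)=0$, and such that for every $x\in A(K_v)$:
\begin{enumerate}
\item Some coordinate $\xi_i$ satisfies $\big|\log\|\xi_i(x+\iota_v(z))\|_v\big|\le\gamma_v$ on this polydisc.
\item If $x\notin Y$ and $\log|z|_v<-\gamma_v-\lambda_{Y,v}(x)$, then $x+\iota_v(z)\notin Y$ and
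$$|\lambda_{Y,v}(x+\iota_v(z))-\lambda_{Y,v}(x)|\le\gamma_v.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $i$ with $|\xi_i(x)|_v$ maximal, and let $u(z)$ be the vector of affine coordinates $\xi_l/\xi_i$ of $x+\iota_v(z)$. We claim that there is an $M_K$-constant $\gamma'$, independent of $x$, such that $u$ converges for $|z|_v<e^{-\gamma'_v}$ and satisfies $|u(z)-u(0)|_v\le e^{\gamma'_v}|z|_v$ there. For almost all $v$, the closure of $A$ in $\PP^\nu$ over the valuation ring is an abelian scheme, and $z$ is a system of parameters along its zero section. Then $u$ has integral coefficients and we take $\gamma'_v=0$. At each remaining place, the claim follows from the compactness of $A(K_v)$.

Let $G_1,\dots,G_s$ be the dehomogenizations of forms defining $Y$. Up to terms bounded by an $M_K$-constant, on the polydisc we have
$$\log\|\xi_i\|_v=-\log|u|_v,\qquad\lambda_{Y,v}=-\log\max_k|G_k(u)|_v.$$
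The first identity gives (1). In (2), if $\gamma$ is large enough, every $|G_k(u(z))-G_k(u(0))|_v$ is less than $\max_k|G_k(u(0))|_v$, and less than half of it when $v$ is archimedean. The second identity then gives (2).
\end{proof}

\begin{lemma}\label{lem:one-place}
Suppose that $r=1$, and let $\lambda$ be a N\'eron function of the origin. For each fixed place $v$, we have $\sum_{j=1}^n|\lambda_v(jP)|\ll n^2$.
\end{lemma}

\begin{proof}
We may assume $\lambda_v\ge0$. On the compact group $A(K_v)$, the function $e^{-\lambda_v}$ is comparable to the distance from the origin in an invariant metric. Together with \eqref{eq:quadratic}, this gives a constant $C_0$ such that
$$\lambda_v(x-x')\ge\min\{\lambda_v(x),\lambda_v(x')\}-C_0,\qquad\lambda_v(jP)\le C_0j^2.$$
So for $\eta\ge2C_0$, the positive integers $j$ with $\lambda_v(jP)\ge\eta$ are at distance $\gg\sqrt\eta$ from each other and from $0$. There are $O(n/\sqrt\eta)$ of them up to $n$, and none if $\eta>C_0n^2$. Integrating over $\eta$ gives the bound.
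\end{proof}

\section{Reduction to a product}\label{sec:reduction}

We first recall the dictionary between the continued fraction and the Jacobian, in the form that we need. For other accounts see \cite{AR80,Zan19,Hon21}.

One has $\alpha_n=(V_n+\sqrt D)/U_n$, with polynomials defined by $U_0=1$, $V_0=0$ and
$$V_{n+1}=a_nU_n-V_n,\qquad U_nU_{n+1}=D-V_{n+1}^2.$$
Let $\alpha_n'=(V_n-\sqrt D)/U_n$. From $\alpha'_{n+1}=1/(\alpha'_n-a_n)$ we get $\deg\alpha'_n<0<\deg\alpha_n$ for $n\ge1$, by induction. Hence, for $n\ge1$, $a_n$ is the polynomial part of $\alpha_n-\alpha'_n=2\sqrt D/U_n$, and
$$\deg(\sqrt D-V_n)<\deg U_n=g+1-e_n,\qquad\ell_n=2c/\lc(U_n).$$
Comparing leading terms in $U_{n-1}U_n=D-V_n^2$, we find for $n\ge2$
\begin{equation}\label{eq:two-step}
\ell_{n-1}\ell_n=\frac{2c}{\lc(\sqrt D-V_n)},\qquad\deg(\sqrt D-V_n)=g+1-e_{n-1}-e_n.
\end{equation}

Call a pair $(U,V)$ of polynomials \textit{reduced of degree $k$} if $U$ is monic of degree $k\le g$, $U$ divides $D-V^2$, and $\deg(\sqrt D-V)<k$. The ideal $(U,y-V)$ defines an effective divisor $E(U,V)$ of degree $k$ on the affine part of $C$. Put
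$$x(U,V)=[E(U,V)-k\infty_+]\in J,$$
and let $J_k$ be the set of these points. Let $\Theta\subset J$ be the theta divisor formed by the classes $[E-(g-1)\infty_+]$ with $E$ effective.

\begin{lemma}\label{lem:reduced}
\begin{enumerate}
\item The set $J_k$ is locally closed. A point of $J_k$ determines $(U,V)$, and the coefficients of $U$ and $V$ are regular functions on $J_k$. Moreover, $J_g$ is the complement of $\Theta\cup(\Theta+\delta)$.
\item Let $(U,V)$ be reduced. Let $U'$ be the monic polynomial proportional to $(D-V^2)/U$, and let $k'$ be its degree. There is a reduced pair $(U',V')$ with $V'\equiv-V\pmod{U'}$, and
$$x(U,V)=x(U',V')+(g+1-k')\delta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the open subset of the symmetric power $C^{(k)}$ formed by the divisors that avoid $\infty_\pm$ and contain no fiber of $t$. The map $t$ sends such a divisor isomorphically onto a subscheme $\{U=0\}$ of the line, on which $y$ becomes a residue class $V\bmod U$. These are Mumford's coordinates \cite[Ch.~IIIa]{Mum84}, and they are regular on this open set. There is exactly one reduced representative of the residue class: subtract from $a_0$ the remainder of $a_0-V$ modulo $U$.

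A divisor of degree at most $g$ that contains no fiber of $t$ has $h^0=1$. The Abel-Jacobi map is proper and its fibers are the linear systems, so it is an immersion on our open set. Finally, a point outside $\Theta$ has a unique effective representative of degree $g$. This representative contains neither $\infty_+$ nor a fiber of $t$, and it contains $\infty_-$ exactly when the point lies in $\Theta+\delta$. A point of $\Theta$ has a representative containing $\infty_+$, so it is not in $J_g$.

(2) Let $k=\deg U$. Since $k+k'=\deg(\sqrt D-V)+g+1$, we have $k'\le g$, and $V'$ exists as in (1). The relation follows from
$$\dv\frac{y+V}{U}=E(U',V')-E(U,V)-(g+1-k)\infty_++(g+1-k')\infty_-.\qedhere$$
\end{proof}

Put $x_0=0$, and $x_n=x(U_n/\lc(U_n),V_n)$ for $n\ge1$. The lemma gives
\begin{equation}\label{eq:xn}
x_n=(e_0+\cdots+e_{n-1})\delta\in J_{g+1-e_n}.
\end{equation}
By Zannier's theorem \cite[Thm.~1.1]{Zan19}, the sequence $(e_n)$ is eventually periodic. Choose $n_0\ge2$ and an even $b>0$ such that $e_{n+b}=e_n$ for $n\ge n_0-1$. Set
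$$P=(e_{n_0}+\cdots+e_{n_0+b-1})\delta.$$
After replacing $b$ by a multiple, the Zariski closure of $\ZZ P$ is an abelian variety $A$ of dimension $r$.

\begin{proposition}\label{prop:reduction}
We have $\ha(a_n)=h(\ell_n)+O(n^2)$ and $h(\ell_n)=h(\ell_{n-1})+O(n^2)$. There is a rational function $f$ on $A$, regular and nonzero at $jP$ for every $j\ge0$, such that
$$\ell_{n_0+bN}=\ell_{n_0}\prod_{0\le j<N}f(jP)\qquad(N\ge0).$$
\end{proposition}

\begin{proof}
Fix $n$ with $n_0<n\le n_0+b$. By \eqref{eq:xn}, $x_{n+bj}=x_n+jP$ lies in $J_{g+1-e_n}$ for all $j\ge0$. The set of $x\in A$ with $x_n+x\in J_{g+1-e_n}$ is thus locally closed and dense, hence open. On it, the coefficients of the reduced pair $(U,V)$ of $x_n+x$ are regular functions of $x$. So are the coefficients of the polynomial part of $\sqrt D/(cU)$, and so is the coefficient $w_n(x)$ of $t^{g+1-e_{n-1}-e_n}$ in $\sqrt D-V$.

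At $x=jP$, this polynomial part is $a_{n+bj}/\ell_{n+bj}$, and \eqref{eq:two-step} gives
$$w_n(jP)\neq0,\qquad\ell_{n+bj-1}\,\ell_{n+bj}=2c/w_n(jP).$$
A fixed rational function has height $O(j^2+1)$ at those points $jP$ where it is regular. With \eqref{eq:aff-proj}, this proves the first two assertions. For the last one, take
$$f=\frac{w_{n_0+1}}{w_{n_0+2}}\cdots\frac{w_{n_0+b-1}}{w_{n_0+b}}.\qedhere$$
\end{proof}

We also need the following known bound \cite{Mer17}, and recall its short proof.

\begin{lemma}\label{lem:cramer}
The vector of all coefficients of $p_n$ and $q_n$ has projective height $O(n^2)$.
\end{lemma}

\begin{proof}
Let $k=\deg q_n=O(n)$. Up to a scalar, $q_n$ is the only nonzero polynomial $q$ of degree at most $k$ for which $t^{-1},\dots,t^{-k}$ do not occur in $q\sqrt D$. By the binomial series, the first $O(n)$ coefficients of $\sqrt D$ have joint affine height $O(n)$. Now apply Cramer's rule, and note that $p_n$ is the polynomial part of $q_n\sqrt D$.
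\end{proof}

\section{The genus one case}\label{sec:quartic}

In this section $g=1$, and we prove Theorem~\ref{thm:quartic}. Identify $C$ with $J$, so that $\infty_+=0$ and $\infty_-=\delta$.

\subsection{The alternating sum}

Fix a Weierstrass equation. Let $S$ be a finite set of places containing the archimedean ones, those above $2$, and those where the equation is not integral with unit discriminant. We use the standard N\'eron function $\lambda$ of the origin \cite[Ch.~VI]{Sil94}. It satisfies
$$\sum_v\lambda_v=\hat h,\qquad\lambda_v=\tfrac12\log^+|\mathbf{x}|_v\quad(v\notin S).$$
Put
$$\lambda_{j,v}=\lambda_v(j\delta),\qquad S_{n,v}=\sum_{j=1}^n(-1)^j\lambda_{j,v}.$$

\begin{lemma}\label{lem:alternating}
There is an $M_K$-constant $\gamma$ such that for $n\ge2$,
\begin{equation}\label{eq:second-diff}
\log|\ell_{n-1}\ell_n|_v=\lambda_{n+1,v}-2\lambda_{n,v}+\lambda_{n-1,v}+\gamma_v.
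\end{equation}
For $n\ge1$, up to an $M_K$-constant depending only on the parity of $n$,
\begin{equation}\label{eq:valuation}
\log|\ell_n|_v=\lambda_{n+1,v}+\lambda_{n,v}-4(-1)^nS_{n,v}.
\end{equation}
\end{lemma}

\begin{proof}
We have $e_0=2$ and $J_0=\{0\}$. As $\delta$ is not torsion, \eqref{eq:xn} shows that $e_n=1$ and $x_n=(n+1)\delta$ for $n\ge1$. The polynomial $a_0-V_n$ is constant, and $y=V_n(t)$ at the point $x_n$. So this constant is $w(x_n)$, where $w=a_0(t)-y$. By \eqref{eq:two-step}, $\ell_{n-1}\ell_n=2c/w(x_n)$ for $n\ge2$.

The function $w$ vanishes at $\infty_+$, and its only pole is a double pole at $\infty_-$. Therefore $\dv w=(0)+(2\delta)-2(\delta)$, which gives \eqref{eq:second-diff}. Adding the right sides of \eqref{eq:valuation} for $n-1$ and $n$ gives $\lambda_{n+1,v}-2\lambda_{n,v}+\lambda_{n-1,v}$. So the difference of the two sides of \eqref{eq:valuation} has period $2$ in $n$.
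\end{proof}

Denote by $j'$ the largest odd divisor of a positive integer $j$.

\begin{lemma}\label{lem:parity}
For $v\notin S$, we have
$$\max\{S_{n,v},0\}=\sum_{j=1}^n(\lambda_{j,v}-\lambda_{j',v}).$$
\end{lemma}

\begin{proof}
Let $p$ be the residue characteristic, which is odd, and let $m_v$ be the order of $\delta$ modulo $v$. For $\eta>0$, the origin and the points of $J(K_v)$ with $\lambda_v\ge\eta$ form an open subgroup of the kernel of reduction. This kernel is a pro-$p$ group. Hence $\lambda_{j,v}\ge\eta$ if and only if $j$ is divisible by a certain integer $m(\eta)$, which is $m_v$ times a power of $p$.

If $m_v$ is even, then $\lambda_{j,v}=0$ for all odd $j$, and both sides equal $\sum_{j\le n}\lambda_{j,v}$. If $m_v$ is odd, then every $m(\eta)$ is odd, so $\lambda_{j,v}=\lambda_{j',v}$. In this case
\begin{equation}\label{eq:layer}
S_{n,v}=\int_0^\infty\sum_{1\le i\le n/m(\eta)}(-1)^i\,d\eta\le0,
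\end{equation}
and both sides vanish.
\end{proof}

\subsection{Summation over places}

\begin{proposition}\label{prop:quartic}
Both $h(\ell_n)$ and $\ha(a_n)$ equal $\frac47\hat h(\delta)n^3+O(n^2)$.
\end{proposition}

\begin{proof}
Since $h(\ell_n)=h(\ell_n^{-1})$, equations \eqref{eq:valuation} and \eqref{eq:quadratic} give
$$h(\ell_n)=4\sum_v\max\{S_{n,v},0\}+O(n^2).$$
For $v\in S$, Lemma~\ref{lem:one-place} gives $\sum_{j\le n}|\lambda_{j,v}|\ll n^2$, and also
$$\sum_{j\le n}|\lambda_{j',v}|\le\sum_{k\ge0}\ \sum_{i\le n/2^k}|\lambda_{i,v}|\ll n^2.$$
So the identity of Lemma~\ref{lem:parity} holds at these places up to $O(n^2)$. Summing over all places, we get
$$h(\ell_n)=4\hat h(\delta)\sum_{j=1}^n(j^2-j'^2)+O(n^2).$$
Now
$$\sum_{j\le n}j'^2=\sum_{k\ge0}\ \sum_{\substack{i\le n/2^k\\ i\ \mathrm{odd}}}i^2=\frac{n^3}{6}\sum_{k\ge0}8^{-k}+O(n^2)=\frac{4}{21}n^3+O(n^2),$$
and $\frac13-\frac4{21}=\frac17$. The statement for $\ha(a_n)$ follows from Proposition~\ref{prop:reduction}.
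\end{proof}

\begin{corollary}\label{cor:convergents}
Both $\ha(p_n)$ and $\ha(q_n)$ equal $\frac27\hat h(\delta)n^3+O(n^2)$.
\end{corollary}

\begin{proof}
We have $\lc(p_n)=c\lc(q_n)$ and
$$\lc(q_n)^2=(\ell_1\cdots\ell_n)^2=\ell_1\ell_n\prod_{j=2}^n(\ell_{j-1}\ell_j).$$
The sum of the right sides of \eqref{eq:second-diff} telescopes, so the last product has height $O(n^2)$. Thus $2h(\lc(q_n))=h(\ell_n)+O(n^2)$. Apply \eqref{eq:aff-proj} and Lemma~\ref{lem:cramer}.
\end{proof}

\section{Products along a cyclic subgroup}\label{sec:products}

In higher dimension the local heights of the points $jP$ have no divisibility structure, and a different argument is needed. Let $A$, $r$ and $P$ be as in \S\ref{sec:bounds}. Let $f$ be a rational function on $A$ that is regular and nonzero at $jP$ for all $j\ge0$, and put
$$\Pi_N=\prod_{0\le j<N}f(jP).$$
For a prime divisor $Y$ on $A_{\overline K}$, the translates $Y+kP$ with $k\in\ZZ$ are distinct. We call their set the \textit{orbit} of $Y$. We say that $f$ is \textit{telescopic} if the orders of $f$ along the members of each orbit add up to zero.

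\begin{theorem}\label{thm:product}
We have $h(\Pi_N)\ll N^3$. If $f$ is telescopic, then $h(\Pi_N)\ll N^2$. Otherwise, for all large integers $X$,
$$\max_{X\le N\le3X/2}h(\Pi_N)\gg X^{2+1/r}.$$
\end{theorem}

\subsection{The upper bounds}

The first bound holds because $h(f(jP))\ll j^2+1$. For the others, we may assume that the components of $\dv f$ are geometrically irreducible. Since
$$\tau_{kP}^*Y-Y=(\tau_P^*-1)\sum_{0\le i<k}\tau_{iP}^*Y,$$
we can write
$$\dv f=\Delta+\tau_P^*E-E,$$
where $\Delta$ has at most one component in each orbit. The function $f$ is telescopic if and only if $\Delta=0$.

By Lemma~\ref{lem:finite}, there is $j_0\ge1$ such that $jP$ avoids the supports of $\Delta$ and $E$ for $j\ge j_0$. Pass to N\'eron functions and add their values at the points $jP$. The terms from $E$ telescope, so \eqref{eq:quadratic} gives
\begin{equation}\label{eq:telescope}
\sum_v\Big|\log|\Pi_{N'}/\Pi_N|_v+\sum_{N\le j<N'}\lambda_{\Delta,v}(jP)\Big|\ll N'^2\qquad(j_0\le N\le N').
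\end{equation}
If $\Delta=0$, this proves $h(\Pi_N)\ll N^2$.

Assume from now on that $\Delta\ne0$. For $n\ge j_0$ and $W\ge1$, define
$$\sigma_v(n,W)=\sum_{0\le j<W}\Big(\lambda_{\Delta,v}\big((n+W+j)P\big)-\lambda_{\Delta,v}\big((n+j)P\big)\Big).$$
By \eqref{eq:telescope},
$$\sum_v|\sigma_v(n,W)|\le2h\big(\Pi_n\Pi_{n+2W}/\Pi_{n+W}^2\big)+O\big((n+2W)^2\big).$$
So the lower bound in Theorem~\ref{thm:product} follows from the next statement.

\begin{proposition}\label{prop:lower}
For every large integer $X$, there are positive integers $n$ and $W$ with $X\le n$ and $n+2W\le3X/2$ such that $\sum_v|\sigma_v(n,W)|\gg X^{2+1/r}$.
\end{proposition}

\subsection{Construction of a small section}

Write $\Delta=\Delta^+-\Delta^-$, with $\Delta^\pm$ effective and without common component. The divisor $\Delta$ is algebraically equivalent to zero, so $\Delta^+$ and $\Delta^-$ are algebraically equivalent and both nonzero. They are therefore pullbacks of algebraically equivalent ample divisors on one and the same quotient $A/A_0\ne0$, where $A_0$ is an abelian subvariety \cite[\S3.3]{BL04}. Passing to this quotient preserves $\sigma_v(n,W)$ and the condition on orbits, and it does not increase $r$. Hence \textit{we may assume that $\Delta^\pm$ are ample}.

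Take $\lambda_{\Delta^\pm}\ge0$ and $\lambda_\Delta=\lambda_{\Delta^+}-\lambda_{\Delta^-}$. Choose $L$ as in \S\ref{sec:bounds}, so large that $L-2\Delta^+$ is ample and that some nonzero section $\theta$ of $L$ satisfies $\dv\theta\ge\Delta^++\Delta^-$.

Let $\mathrm{add}:A\times A\to A$ be the group law. As $\Delta$ is algebraically trivial, there is a rational function $\Psi$ on $A\times A$ with divisor $\mathrm{add}^*\Delta-\mathrm{pr}_1^*\Delta-\mathrm{pr}_2^*\Delta$. Let $W$ be large, so that $WP\notin\supp\Delta$, and put
$$F(x)=\prod_{0\le j<W}\Psi(x+jP,WP).$$
Then
\begin{equation}\label{eq:F}
-\log|F(x)|_v=\sum_{0\le j<W}\Big(\lambda_{\Delta,v}\big(x+(W+j)P\big)-\lambda_{\Delta,v}(x+jP)\Big)+\eta_v.
\end{equation}
Here $\eta_v=W(\gamma_v-\lambda_{\Delta,v}(WP))$ for a fixed $M_K$-constant $\gamma$, so $\sum_v|\eta_v|\ll W^3$.

Let $B$ be a positive integer, to be fixed in the next lemma, and set
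$$M=2BW,\qquad F_i=\tau_{2iWP}^*F\quad(0\le i<B),\qquad\phi_v=\sum_{0\le i<B}\log^+|F_i|_v.$$
The $F_i$ are units on the open set $\Omega$ of those $x$ with $x+jP\notin\supp\Delta$ for all $0\le j<M$. Let $\pi:A'\to A$ be the normalization of the closure of the graph of $(F_i):\Omega\to(\PP^1)^B$. On $A'$ we have the nef divisor
$$\shF=\sum_{0\le i<B}F_i^*(\infty).$$
We omit $\pi^*$ for line bundles coming from $A$.

\begin{lemma}\label{lem:geometric}
There are $B\ge1$ and $0<c_1<1$, independent of $W$, such that $\shF-c_1ML$ is pseudo-effective. Consequently,
$$\shF^r\ge c_1M\,(\shF^{r-1}\cdot L)\ge(c_1M)^rL^r.$$
\end{lemma}

\begin{proof}
Let $I_i$ be the set of integers in $[2iW,2(i+1)W)$. We have
$$\dv F_i=\sum_{j\in I_i}(Y_j^0-Y_j^\infty),\qquad\{Y_j^0,Y_j^\infty\}=\{\tau_{jP}^*\Delta^+,\tau_{jP}^*\Delta^-\}.$$
By the condition on orbits, no two of these $2M$ divisors have a common component.

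For $e\ge1$, consider the subspace
$$H_{j,l}=H^0(A,eL-Y_j^0)+H^0(A,eL-Y_l^\infty)\subset H^0(A,eL).$$
The two summands meet in $H^0(A,eL-Y_j^0-Y_l^\infty)$. All bundles involved are ample, so by Riemann--Roch the codimension of $H_{j,l}$ is
$$\frac{(eL)^r-2(eL-\Delta^+)^r+(eL-2\Delta^+)^r}{r!}\ll\frac{h^0(A,eL)}{e^2}.$$
There are $M^2/B$ pairs $(j,l)$ that lie in a common interval $I_i$. Hence there are an integer $e\le C_1M/\sqrt B$ and a nonzero $u\in H^0(A,eL)$ that belongs to $H_{j,l}$ for all such pairs. The constant $C_1$ is independent of $B$ and $W$.

Let $\Gamma$ be a prime divisor on $A'$, and denote by $o(\cdot)$ the order along $\Gamma$ of a pullback from $A$. Apply Lemma~\ref{lem:finite} to $\supp\Delta$ and a point of $\pi(\Gamma)$. It shows that $o(Y_j^0+Y_j^\infty)>0$ for at most $R$ values of $j$. Therefore
$$\sum_i\min\Big\{\sum_{j\in I_i}o(Y_j^0),\sum_{l\in I_i}o(Y_l^\infty)\Big\}\le\sum_i\sum_{j,l\in I_i}\min\{o(Y_j^0),o(Y_l^\infty)\}\le R^2o(u).$$
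The left side is the multiplicity of $\Gamma$ in $\pi^*\sum_jY_j^\infty-\shF$. Thus
$$\shF\ge\pi^*\Big(\sum_{0\le j<M}Y_j^\infty-R^2\dv u\Big),$$
and the right side is numerically equivalent to $M\Delta^+-R^2eL$. Choose $c_1$ so that $\Delta^+-2c_1L$ is ample, and then $B$ so that $R^2C_1/\sqrt B\le c_1$. This proves the first assertion. The second follows because $\shF$ and $L$ are nef.
\end{proof}

We fix this $B$, and put $k=\lfloor c_1M/(2r)\rfloor$. For $W$ large, we have $M\ll k<M$.

We will use Yuan's arithmetic form of Siu's inequality (\cite[Thm.~2.2]{Yua08}; see \cite[\S5.2]{YZ26} for adelic line bundles). It has the following consequence. Let $\overline N_1$ and $\overline N_2$ be nef adelic line bundles on a projective variety of dimension $r$ over $K$, and suppose that
$$\overline N_1^{\,r+1}>(r+1)\,\overline N_1^{\,r}\cdot\overline N_2.$$
Then a positive multiple of $\overline N_1-\overline N_2$ has a nonzero section whose sup norm is at most $1$ at every place.

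\begin{lemma}\label{lem:section}
There are an integer $m\ge1$, an $M_K$-constant $\kappa\ge0$ with $\sum_v\kappa_v\ll M^3$, and a nonzero rational section $s$ of $-kmL$ on $A$, regular on $\Omega$, such that:
\begin{enumerate}
\item $\log\|s(x)\|_v\le m(\phi_v(x)+\kappa_v)$ for all $v$ and all $x\in\Omega(\CC_v)$;
\item the divisor $G=\dv s+m\sum_{0\le j<M}\tau_{jP}^*\dv\theta$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $\shF$ the Green functions $\phi_v$. The resulting adelic line bundle $\overline{\shF}$ is nef, being a sum of pullbacks of $\shO(1)$ with its Weil metric. We first show that
\begin{equation}\label{eq:arith}
\overline{\shF}^{\,r}\cdot\overline L\ll M^{r+2}.
\end{equation}
Up to an $M_K$-constant, $|\lambda_{\Delta,v}|\le-\log\|\theta\|_v$. So \eqref{eq:F} gives an $M_K$-constant $\eta'\ge0$, with $\sum_v\eta'_v\ll M^3$, such that
$$\phi_v(x)\le-\sum_{0\le j<M}\log\|\theta(x+jP)\|_v+\eta'_v.$$
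This says that $\overline N-\overline{\shF}$ is effective, where $\overline N=\sum_j\tau_{jP}^*\overline L+\overline{\shO}(\eta')$. The bundles $\overline N$ and $\tau_{-jP}^*\overline L$ are nef. By the theorem of the square for canonical metrics,
$$\overline N+\sum_{0\le j<M}\tau_{-jP}^*\overline L\cong2M\overline L+\overline{\shO}(\eta''),\qquad\sum_v\eta''_v=\sum_v\eta'_v+2\sum_{0\le j<M}\hat h_L(jP)\ll M^3.$$
Since $\overline L^{\,r+1}=0$, we obtain
$$\overline{\shF}^{\,r}\cdot\overline L\le\overline N^{\,r}\cdot\overline L\le\big(2M\overline L+\overline{\shO}(\eta'')\big)^r\cdot\overline L=r(2M)^{r-1}L^r\sum_v\eta''_v.$$
This is \eqref{eq:arith}.

Let $\kappa_v=\kappa_0\ge0$ at the archimedean places and $\kappa_v=0$ elsewhere, so that $\sum_v\kappa_v=\kappa_0$. Put $\overline N_1=\overline{\shF}+\overline{\shO}(\kappa)$ and $\overline N_2=k\overline L$. By $\overline{\shF}^{\,r+1}\ge0$, Lemma~\ref{lem:geometric} and \eqref{eq:arith},
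\begin{align*}
\frac{\overline N_1^{\,r+1}}{r+1}-\overline N_1^{\,r}\cdot\overline N_2
&\ge\kappa_0\big(\shF^r-rk\,\shF^{r-1}\cdot L\big)-k\,\overline{\shF}^{\,r}\cdot\overline L\\
&\ge\tfrac12\kappa_0(c_1M)^rL^r-O(M^{r+3}).
\end{align*}
This is positive for some $\kappa_0\ll M^3$. Yuan's theorem gives a small section of $m(\overline N_1-\overline N_2)$ for some $m\ge1$. Let $s$ be its quotient by the canonical section of $m\shF$. Then (1) holds. Part (2) holds because $\pi_*\shF=\sum_jY_j^\infty\le\sum_j\tau_{jP}^*\dv\theta$.
\end{proof}

\subsection{The lower bound}

We have no control of $m$, and $s$ may vanish at all the points $nP$ under consideration. We therefore evaluate its first nonzero derivative.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $0<\eps<1$. Suppose that $W$ is large and that
\begin{equation}\label{eq:range}
M\le X/4,\qquad c_0(M/\eps)^r\le X/4.
\end{equation}
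For $X$ large, $nP\in\Omega$ for all $n\ge X$. The divisor $G$ is algebraically equivalent to $(M-k)mL$. By Lemma~\ref{lem:zero}, there is an integer $n\in[X,5X/4]$ such that the order $\mu$ of $s$ at $x=nP$ satisfies $\mu\le\eps m$.

Expand $s$ at $x$ in the parameters $z\circ\tau_{-x}$. The part of degree $\mu$ is a nonzero form with coefficients in the $K$-line $x^*(-kmL)$, and it does not depend on a trivialization of $L$. Let $\beta$ be one of its nonzero coefficients. By the definition of the height,
\begin{equation}\label{eq:product-formula}
\sum_v\log\|\beta\|_v=km\,\hat h_L(x).
\end{equation}

Let $\gamma$ satisfy Lemma~\ref{lem:disc} for both $\Delta^+$ and $\Delta^-$, and define $\rho_v$ by
$$\log(1/\rho_v)=\gamma_v+\sum_{0\le j<M}(\lambda_{\Delta^+,v}+\lambda_{\Delta^-,v})(x+jP).$$
By \eqref{eq:quadratic}, $\sum_v\log(1/\rho_v)\ll MX^2$. Apply Lemma~\ref{lem:disc}(2) at each of the points $x+jP$. In view of \eqref{eq:F}, we get for $|z|_v<\rho_v$
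$$x+\iota_v(z)\in\Omega(\CC_v),\qquad\phi_v(x+\iota_v(z))\le\phi_v(x)+2M\gamma_v.$$
With $\xi_i$ as in Lemma~\ref{lem:disc}(1), the function $(s\,\xi_i^{km})(x+\iota_v(z))$ is analytic on this polydisc. By Lemma~\ref{lem:section}(1), the logarithm of its absolute value is at most $m(\phi_v(x)+\kappa_v+3M\gamma_v)$. One of its Taylor coefficients of degree $\mu$ is $\beta\,\xi_i(x)^{km}$. Cauchy's inequality gives
$$\log\|\beta\|_v\le m\big(\phi_v(x)+\kappa_v+4M\gamma_v\big)+\mu\log(1/\rho_v).$$
Sum over $v$, use \eqref{eq:product-formula}, and divide by $m$:
$$kn^2\hat h_L(P)\le\sum_v\phi_v(x)+O(M^3+\eps MX^2).$$
By \eqref{eq:F}, $\phi_v(x)\le\sum_i|\sigma_v(n+2iW,W)|+B|\eta_v|$. As $k\gg M$ and $\hat h_L(P)>0$, there are constants $c_2,C_2>0$, independent of $W$, $X$ and $\eps$, such that
$$\sum_{0\le i<B}\sum_v|\sigma_v(n+2iW,W)|\ge c_2MX^2-C_2(M^3+\eps MX^2).$$

Fix $\eps$ with $C_2\eps\le c_2/4$. Then take $W=\lfloor\eps'X^{1/r}\rfloor$, where $\eps'>0$ is fixed and so small that \eqref{eq:range} holds and $C_2M^2\le c_2X^2/4$. For some $i<B$ we obtain
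$$\sum_v|\sigma_v(n+2iW,W)|\ge c_2WX^2\gg X^{2+1/r}.$$
Since $X\le n+2iW$ and $n+2iW+2W\le n+M\le3X/2$, the proposition follows, and with it Theorem~\ref{thm:product}.
\end{proof}

\section{The higher genus case}\label{sec:higher}

We return to the continued fraction and prove Theorem~\ref{thm:general}. Let $f$ be the function of Proposition~\ref{prop:reduction}. That proposition gives
$$\ha(a_n)=h(\Pi_N)+O(n^2),\qquad N=\lfloor(n-n_0)/b\rfloor.$$
Apply Theorem~\ref{thm:product}, with $\lceil X/b\rceil$ in place of $X$. We get $\ha(a_n)\ll n^3$. We also get case (1) of Theorem~\ref{thm:general} if $f$ is telescopic, and case (2) if it is not. The remaining assertions are the next two propositions.

\begin{proposition}
If $r=g$, then case (2) holds.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:finite} and \eqref{eq:xn}, we have $x_n\notin\Theta$ for large $n$, and so $e_n=1$. We may take $b=2$, $P=2\delta$ and $A=J$. The prime divisors $\Theta_i=\Theta+i\delta$ are pairwise distinct.

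For $x=x(U,V)\in J_g$, let $w(x)$ be the coefficient of $t^{g-1}$ in $\sqrt D-V$. This is a regular function outside $\Theta_0\cup\Theta_1$, and it is nonzero at $x_n$ for large $n$. In the notation of Lemma~\ref{lem:reduced}(2), $w(x)\ne0$ if and only if $k'=g$. If $k'=g$, then $x-\delta\in J_g$, so $x\notin\Theta_2$. If $k'<g$, then
$$x-2\delta=[E(U',V')+(g-1-k')\infty_--(g-1)\infty_+]\in\Theta.$$
Hence $\dv w=m_0\Theta_0+m_1\Theta_1+m_2\Theta_2$ with $m_2>0$. This divisor is principal, so $m_0+m_1+m_2=0$. As $\Theta$ is a principal polarization, the theorem of the square also gives $(m_1+2m_2)\delta=0$. Therefore $(m_0,m_1,m_2)=m_2(1,-2,1)$.

The function $f$ is a translate of $w(x)/w(x+\delta)$, whose divisor is
$$m_2(-\Theta_{-1}+3\Theta_0-3\Theta_1+\Theta_2).$$
The orders along the orbit of $\Theta_0$ under $2\delta$ add up to $4m_2\ne0$. So $f$ is not telescopic.
\end{proof}

\begin{proposition}
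If $g$ is even and $D(-t)=D(t)$, then case (1) holds. The polynomial $t^6+t^2+1$ is squarefree and not Pellian.
\end{proposition}

\begin{proof}
The series $\sqrt D$ is odd in $t$. By induction every $\alpha_n$ and every $a_n$ is odd, so $a_n(0)=0$. Thus $(p_n(0),q_n(0))$ is alternately $(0,1)$ and $(1,0)$. The vector in Lemma~\ref{lem:cramer} therefore has an entry equal to $1$, and $h(\lc(q_n))\ll n^2$. Since $\ell_n=\lc(q_n)/\lc(q_{n-1})$, Proposition~\ref{prop:reduction} gives $\ha(a_n)\ll n^2$.

The cubic $u^3+u+1$ has distinct nonzero roots, so $D=t^6+t^2+1$ is squarefree. The map $(t,y)\mapsto(t^{-2},yt^{-3})$ sends $C$ to the elliptic curve $\mathbf{y}^2=\mathbf{x}^3+\mathbf{x}^2+1$, and $\infty_\pm$ to $\pm Q$, where $Q=(0,1)$. One computes $2Q=(-1,-1)$ and $\mathbf{x}(4Q)=5/4$. By the Nagell--Lutz theorem $Q$ has infinite order, and hence so does $\delta$.
\end{proof}

\appendix

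\section{Comparison with other results}\label{app}

\subsection*{Valuations at a fixed prime}

Merkert \cite{Mer17} studied the valuations of $a_n$ for quartic $D$ at an odd prime of good reduction. He proved that they grow at least linearly in absolute value when $\delta$ has even order modulo the prime. He left open the case of odd order, as well as the precise rate of growth. For the leading coefficient, \eqref{eq:valuation} is an exact formula at all but finitely many places. When the order is odd, \eqref{eq:layer} shows that $|S_{n,v}|\le\max_{j\le n}\lambda_{j,v}$, so the valuations do not accumulate.

\subsection*{Greatest common divisors}

Cancellation between the factors of $\Pi_N$ is measured by heights with respect to subschemes of codimension two, that is, by generalized greatest common divisors. On abelian surfaces, such heights are bounded in the recent preprint \cite{GCD26}. A bound for a fixed subscheme controls a fixed number of consecutive factors. Theorem~\ref{thm:product} needs about $X^{1/r}$ factors at once, and its proof does not use these bounds.

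\subsection*{Height inequalities from bigness}

Deducing a height inequality from Siu's bigness criterion is a method of Habegger \cite{Hab09}, also used in \cite{DGH21}. We use Yuan's arithmetic version because the error term must be controlled as $W$ grows. Passing to the first nonzero derivative of an auxiliary section is classical in Diophantine approximation; for abelian varieties see Faltings \cite{Fal91}.

\end{document}
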